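# Functional data analysis with an arbitrary number of projections

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tests for the mean of functional data are often computed from the first $d$ empirical functional principal components (FPC's). Their theory has required $d$ to be far smaller than the sample size $N$, and usually also gaps between the eigenvalues. We determine exactly how large $d$ can be in the change-point problem, and we show that it need not be chosen at all.

The starting point is a Gaussian approximation of the two-parameter CUSUM process of the empirical scores. It holds for all exchangeable data and all $d<N$. It gives a necessary and sufficient condition for the known limit of this process, which for polynomially or exponentially decaying eigenvalues is simply $d=o(N)$. We then construct a test that uses all values of $d$ and has level $\alpha$ in finite samples. Simultaneously for all $d\to\infty$ with $d=o(N)$, it detects changes whose squared standardized size in the first $d$ population components exceeds $(2+\varepsilon)(d\log\log d)^{1/2}$. The constant 2 cannot be improved, even if the errors are Gaussian and their covariance is known. The test extends to mixing functional time series.

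## 1. Introduction

Inference for a sample of curves $X_1,\dots,X_N$ commonly starts by replacing each curve with its scores on the first $d$ empirical FPC's. This raises two questions: how large may $d$ be, and how should it be chosen? This paper answers both for the detection of a change in the mean. We describe the results first and then relate them to earlier work.

Berkes et al. (2009) studied the problem for fixed $d$. Fremdt, Horváth, Kokoszka and Steinebach (2014), abbreviated FHKS, let $d\to\infty$. They introduced a CUSUM process $\hat Z_N(u,x)$, which uses the first $\lfloor du\rfloor$ components and the first $\lfloor Nx\rfloor$ curves, and proved that it has a Gaussian limit $\Gamma$. Their proof compares empirical and population eigenfunctions, so it needs the eigenvalues $\lambda_j$ and their gaps to decay slowly. For Brownian errors it allows $d=o(N^{1/320})$. Yet their simulations show accurate sizes for $d=15$ and $N=100$. We prove the following.

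1. **The admissible range of $d$.** Suppose the standardized scores have bounded moments of some order $q>2$. If $\sum_{j>d}\lambda_j=O(d\lambda_d)$, then $\hat Z_N\to\Gamma$ exactly when $d=o(N)$. Theorem 3.1 gives the necessary and sufficient condition for an arbitrary spectrum. Gaps play no role, and it is slow decay that restricts $d$.

2. **A statistic without spectral conditions.** After a leverage correction, the CUSUM statistic has its Gaussian limit for every square integrable infinite-dimensional law and every $d\to\infty$ with $d=o(N)$ (Theorem 3.2).

3. **An optimal test without $d$.** A permutation test that scans all numbers of projections attains the exact detection boundary $2(d\log\log d)^{1/2}$ (Theorems 4.3 and 4.4). At this precision, estimating the FPC's costs nothing. The same holds for dependent curves, with the long-run covariance (Theorem 5.1).

The proofs never compare an empirical eigenfunction with a population one. Under the null hypothesis the empirical FPC's do not depend on the order of the curves, so $\hat Z_N$ is a quadratic form in a random permutation. Under the alternative, the scan dominates every monotone spectral filter of the Gram matrix, and rational filters can be evaluated by an exact resolvent identity.

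Perturbation expansions for a growing number of FPC's were developed by Jirak (2016). Torgovitski (2015) allowed repeated eigenvalues for fixed $d$. The closest adaptive result is due to Hilgert, Mas and Verzelen (2013), who scan over empirical FPC's in the functional linear model. They obtain optimal rates, up to constants, for $d\le N^{1/4}/\log^4N$ under eighth moments of the scores. Hagrass, Sriperumbudur and Li (2024) obtain optimal rates for spectrally regularized kernel two-sample tests by splitting the sample. The null bounds of Lacroix et al. (2026) for truncated kernel statistics require spectral gaps. Other change-point tests avoid the choice of $d$ by using the $L^2$ norm (Aue, Rice and Sönmez, 2018) or ridge weights that stay bounded away from zero (Kirch, Ranošová and Wendler, 2026; Zhao and Feng, 2026). Those tests address changes of norm at least of order $N^{-1/2}$, whereas the present test also detects smaller ones (Example 4.1).

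Several ingredients are known. Scanning over dimensions goes back to Fan (1996). In the Gaussian sequence model, the $\log\log$ price of adaptation is due to Spokoiny (1996), and exact constants are given by Ingster and Suslina (2003, Chapter 7). Our lower bound is a version of their argument; the new part is its attainment with unknown covariance and non-Gaussian errors. The permutation invariance of pooled FPC's is used, for example, by Najman and Svarc (2026), and permutation limits for other scan statistics are derived by Chen and Zhang (2015). Leverages appear in the theory of $F$ tests with many regressors (Calhoun, 2011), and deleting diagonal terms is familiar from Chen and Qin (2010).

Section 2 states the Gaussian approximation. Section 3 treats tests with a given number of projections, and Section 4 the test that uses all of them. Section 5 covers two samples and dependent curves. The proofs are given in the appendices.

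## 2. Uniform normal approximation

The observations are elements of $L^2=L^2[0,1]$, although any separable Hilbert space would do. Let
$$\hat C=\frac1N\sum_{i=1}^N(X_i-\bar X)\otimes(X_i-\bar X)$$
have rank $r$, eigenvalues $\hat\lambda_1\ge\hat\lambda_2\ge\dots$ and eigenfunctions $\hat v_j$. Ties are resolved by any measurable rule that depends only on $\hat C$. With $\hat\eta_{i,j}=\langle X_i-\bar X,\hat v_j\rangle$, define the $N\times N$ matrices
$$P_m(i,l)=\sum_{j\le m\wedge r}\frac{\hat\eta_{i,j}\hat\eta_{l,j}}{N\hat\lambda_j},\qquad m=0,1,2,\dots$$
These are nested orthogonal projections with $P_m\mathbf 1=0$. We write $M^\circ$ for the matrix $M$ with its diagonal replaced by zeros. The *leverages* are $h_i(m)=P_m(i,i)$, and
$$V_m=\|P_m^\circ\|_{HS}^2=\sum_{i=1}^Nh_i(m)\{1-h_i(m)\}=m\wedge r-\sum_{i=1}^Nh_i^2(m).$$

Let $c_k=(I\{i\le k\}-k/N)_{i\le N}$. The CUSUM statistic with $m$ projections and its leverage-corrected version are
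$$Q_m(k)=c_k^TP_mc_k=\sum_{j\le m\wedge r}\frac1{N\hat\lambda_j}\Big(\sum_{i\le k}\hat\eta_{i,j}\Big)^2,\qquad Q_m^\circ(k)=c_k^TP_m^\circ c_k .$$
The process of FHKS, with terms having $\hat\lambda_j=0$ omitted, is
$$\hat Z_N(u,x)=d^{-1/2}\big\{Q_{\lfloor du\rfloor}(\lfloor Nx\rfloor)-(\lfloor du\rfloor\wedge r)\,x(1-x)\big\},\qquad 0\le u,x\le1 .$$

Only one assumption is needed in this section.

**Assumption 2.1.** $X_1,\dots,X_N$ are exchangeable. Their law may depend on $N$.

Extend $P_t$ and $h_i(t)$ to real $t$ by linear interpolation. Put $\tilde h_i(t)=h_i(t)-N^{-1}\operatorname{tr}P_t$ and
$$a_N(u,v)=\frac1d\operatorname{tr}(P^\circ_{du}P^\circ_{dv}),\qquad b_N(u,v)=\frac1d\sum_{i=1}^N\tilde h_i(du)\tilde h_i(dv).$$
These functions are measurable with respect to the $\sigma$-field $\mathcal G$ generated by the unordered sample. Let $R(x,y)=x\wedge y-xy$. Given $\mathcal G$, let $\Gamma_N$ be a continuous centered Gaussian process with covariance
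$$2a_N(u,v)R^2(x,y)+b_N(u,v)(1-2x)(1-2y)R(x,y).$$

**Theorem 2.1.** *There is a numerical sequence $\varepsilon_d\to0$ with the following property. If Assumption 2.1 holds and $d<N$, then*
$$\big|E\{F(\hat Z_N)\mid\mathcal G\}-E\{F(\Gamma_N)\mid\mathcal G\}\big|\le\varepsilon_d\quad a.s.$$
*for every functional $F$ that is bounded by 1 and is 1-Lipschitz in the supremum norm.*

The bound depends neither on $N$ nor on the distribution of the curves. In particular, the curves may be smoothed versions of noisy discrete records.

## 3. Change-point detection with $d$ projections

The limit found by FHKS is the centered Gaussian process $\Gamma$ with
$$E\,\Gamma(u,x)\Gamma(v,y)=2(u\wedge v)R^2(x,y).$$
Theorem 2.1 reduces its validity to a quantity that can be computed from the data. Throughout this section $d=d(N)\to\infty$ and $d<N$.

**Corollary 3.1.** *Under Assumption 2.1, $\hat Z_N\to\Gamma$ in $\mathcal D[0,1]^2$ if and only if $V_d/d\to1$ in probability.*

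Since $h_i(d)\le\|X_i-\bar X\|^2/(N\hat\lambda_d)$, this contains Theorem 3.1 of FHKS. We now express the criterion in terms of the population.

**Assumption 3.1.** $X_i=\mu+Z_i$, where the $Z_i$ are independent and identically distributed, $EZ_1=0$ and $E\|Z_1\|^2<\infty$. The covariance operator $C$ of $Z_1$ has infinitely many positive eigenvalues $\lambda_1\ge\lambda_2\ge\dots$, with eigenfunctions $v_j$.

Set $\xi_{i,j}=\lambda_j^{-1/2}\langle Z_i,v_j\rangle$ and $\tau_d=\sum_{j>d}\lambda_j$. Fix the sequence $(\lambda_j)$ and numbers $q>2$, $K>1$. Let $\mathcal P$ be the class of error laws with these eigenvalues and with $\sup_jE|\xi_{1,j}|^q\le K$. The scores need not be independent.

**Theorem 3.1.** *Under Assumption 3.1, $\hat Z_N\to\Gamma$ for every sequence of laws in $\mathcal P$ if and only if*
$$\frac dN\to0\qquad\text{and}\qquad\frac{\tau_d}{\lambda_{\lceil(1-\varepsilon)d\rceil}}=o\big(d^{2/q}N^{1-2/q}\big)\quad\text{for every }0<\varepsilon<1.\tag{3.1}$$

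**Example 3.1.** If $\tau_d=O(d\lambda_d)$, then (3.1) is equivalent to $d=o(N)$. This covers $\lambda_j\asymp j^{-a}$ with $a>1$, hence Brownian motion, as well as $\lambda_j\asymp e^{-aj}$ with $a>0$.

**Example 3.2.** If $\lambda_j\asymp1/(j\log^2j)$, then (3.1) is equivalent to $d(\log d)^{q/(q-2)}=o(N)$.

The second condition in (3.1) prevents individual curves from becoming principal components. Deleting the diagonal removes the need for it, and for the moment condition.

**Theorem 3.2.** *If Assumption 2.1 holds and $V_d\to\infty$ in probability, then*
$$V_d^{-1/2}Q_d^\circ(\lfloor Nx\rfloor)\to\Gamma(1,x)\quad\text{in }\mathcal D[0,1].$$
*Moreover, $V_d\to\infty$ in probability for every fixed law satisfying Assumption 3.1 and every $d\to\infty$ with $d=o(N)$.*

## 4. Change-point detection with all projections

Fix a level $\alpha\in(0,1)$ and a trimming fraction $\theta_0\in(0,1/2)$, and write $\theta_k=k/N$. For integers $s\ge0$ with $2^s<N$, let
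$$M_s=\max_{2^s\le m<2^{s+1}\wedge N}\ \max_{\theta_0\le\theta_k\le1-\theta_0}\frac{Q_m^\circ(k)}{\theta_k(1-\theta_k)\sqrt{2m}} .$$
Let $p_s$ be the fraction of the $N!$ orderings of the curves for which $M_s$ is at least its observed value. Reordering only permutes the scores, so the FPC's are computed once. The *scan test* rejects if, for some $s$,
$$p_s\le\alpha_s:=\alpha\log2\,\Big\{\frac1{\log(s+2)}-\frac1{\log(s+3)}\Big\}.$$
Its behavior is governed by the function
$$\psi(t)=\{t\log\log(t+16)\}^{1/2},\qquad t\ge0 .$$

**Theorem 4.1.** *Under Assumption 2.1 the scan test has level at most $\alpha$. For every $\varepsilon>0$ there is $c=c(\varepsilon,\alpha,\theta_0)$ such that, for every $N$ and every data set, the test rejects whenever*
$$Q_m^\circ(k)>\theta_k(1-\theta_k)\{(2+\varepsilon)\psi(m)+c\sqrt m\}$$
*for some $1\le m<N$ and some $k$ with $\theta_0\le\theta_k\le1-\theta_0$.*

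We study the power in the model
$$X_i=\mu+\Delta I\{i\le k^*\}+Z_i,\qquad1\le i\le N,\tag{4.1}$$
where the $Z_i$ are independent, identically distributed, centered and square integrable. Their law, $\Delta$ and $k^*$ may depend on $N$. We assume that $\theta=k^*/N$ stays in a compact subset of $(\theta_0,1-\theta_0)$. For a covariance operator $C$ with eigenpairs $(\lambda_j,v_j)$ and for $\rho>0$, define
$$\mathcal S_d=N\theta(1-\theta)\sum_{j\le d}\frac{\langle\Delta,v_j\rangle^2}{\lambda_j},\qquad
\mathcal S(\rho)=N\theta(1-\theta)\langle\Delta,(C+\rho)^{-1}\Delta\rangle,\qquad
D(\rho)=\sum_j\frac{\lambda_j}{\lambda_j+\rho}.$$
Thus $\mathcal S_d$ is the noncentrality parameter available to someone who knows $k^*$, $C$ and $d$. The first power result needs only second moments.

**Theorem 4.2.** *Let $C$ be the covariance operator of $Z_1$ in (4.1). If there are $\rho=\rho_N>0$ with $D(\rho)=o(N)$ and $\mathcal S(\rho)/\psi(D(\rho)+1)\to\infty$, then the power of the scan test tends to 1.*

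For a fixed error law, $\rho=1$ shows that $N\|\Delta\|^2\to\infty$ suffices. So there is no logarithmic loss relative to tests based on the $L^2$ norm.

For the exact constant we use two further assumptions. They involve a fixed injective covariance operator $C$.

**Assumption 4.1.** The variables $\langle Z_1,w\rangle^2/\langle Cw,w\rangle$ are uniformly integrable over $w\ne0$ and $N$, and their means tend to 1 uniformly in $w$.

**Assumption 4.2.** $\tau_j=O(j\lambda_j)$, and $\limsup_{j\to\infty}\lambda_{\lceil aj\rceil}/\lambda_j<1$ for every $a>1$.

Assumption 4.1 holds if $Z_1$ has covariance $C$ and its standardized projections have bounded moments of some order $q>2$. Assumption 4.2 holds if $\lambda_j\sim cj^{-a}$ with $a>1$, or if $\lambda_j\asymp e^{-aj}$ with $a>0$. It allows repeated eigenvalues.

**Theorem 4.3.** *Suppose (4.1) and Assumptions 4.1 and 4.2 hold. If, for some $\varepsilon>0$ and some sequence $d\to\infty$ with $d=o(N)$,*
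$$\mathcal S_d\ge(2+\varepsilon)\psi(d),$$
*then the power of the scan test tends to 1.*

**Theorem 4.4.** *Let the errors in (4.1) be Gaussian with a known injective covariance $C$, and let $k^*$ be known. Let $D_N\to\infty$ and $0<\varepsilon<2$. For every sequence of level $\alpha$ tests there are $\mu$, $\Delta$ and $d\in[D_N^{1/2},D_N]$, depending on $N$, such that $\mathcal S_d=(2-\varepsilon)\psi(d)$ and the power is at most $\alpha+o(1)$.*

Hence $\mathcal S_d=2(d\log\log d)^{1/2}$ is the exact detection boundary when $d$ is unknown. The scan test attains it without knowing $C$, $k^*$ or the error law.

**Example 4.1.** For Brownian errors and $\Delta$ proportional to $v_d$, the scan test detects a change with $N\|\Delta\|^2$ of order $d^{-3/2}(\log\log d)^{1/2}$, for any $d\to\infty$ with $d=o(N)$. Since $N\|\Delta\|^2\to0$, the $L^2$ norm of the CUSUM process has the same limit as under the null hypothesis.

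## 5. Two samples and dependent curves

Two samples of sizes $k$ and $N-k$ correspond to a known change location. If they have a common law satisfying Assumption 3.1 and $k/N\to\theta\in(0,1)$, Theorem 3.2 gives
$$\frac{Q_d^\circ(k)}{\theta(1-\theta)\sqrt{2V_d}}\stackrel{\mathcal D}{\to}N(0,1)\qquad\text{whenever }d\to\infty,\ d=o(N).$$
The results of Section 4 also apply. The two-sample theorem of FHKS allows different covariances in the two samples. The data are then not exchangeable, and our results do not cover that case.

Now let the errors in (4.1) be strictly stationary and centered, with absolute regularity coefficients $\beta(g)$. Take blocks of $B$ consecutive curves separated by gaps of $g$ curves. Apply the scan test to the $n=\lfloor N/(B+g)\rfloor$ block sums, each divided by $\sqrt B$.

**Assumption 5.1.** There are $q>2$, $a>q/(q-2)$, $K<\infty$ and an injective trace class operator $C$ such that $\beta(g)=O(g^{-a})$ and, for all $w$,
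$$\langle Cw,w\rangle=\sum_{t\in\mathbb Z}E\langle Z_0,w\rangle\langle Z_t,w\rangle,\qquad(E|\langle Z_0,w\rangle|^q)^{2/q}\le K\langle Cw,w\rangle .$$

**Theorem 5.1.** *For every strictly stationary error sequence, the block scan test has level at most $\alpha+n\beta(g)$. Suppose also that Assumption 5.1 holds, that the long-run covariance $C$ satisfies Assumption 4.2, and that $B\to\infty$, $g/B\to0$ and $n\beta(g)\to0$. If $\mathcal S_d\ge(2+\varepsilon)\psi(d)$ for some $\varepsilon>0$ and some $d\to\infty$ with $d=o(n)$, then the power tends to 1.*

Here $\mathcal S_d$ is computed from $C$ and the full sample size $N$. Under geometric mixing one can take $g=\lceil c\log N\rceil$ with $c$ large and $B=\lceil\log^2N\rceil$. This covers all $d=o(N/\log^2N)$.

## Appendix A. Proof of Theorem 2.1

We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ for Hilbert space and operator norms, $\|\cdot\|_p$ for the $L^p$ norm of a random variable, and $\preceq$ for the order of symmetric operators. Constants $c$, $c_p$ may change from line to line.

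Given $\mathcal G$, the sample is a fixed list of curves in uniformly random order. We generate this order by attaching independent uniform variables $U_1,\dots,U_N$ to the curves and sorting. Since $\hat C$ does not depend on the order, the matrices $P_m$, indexed by position in the list, are deterministic. Put
$$b_i(x)=I\{U_i\le x\}-x,\qquad b=(b_1,\dots,b_N)^T,\qquad\bar b=N^{-1}\textstyle\sum_ib_i .$$
At the order statistic $x=U_{(k)}$, with $U_{(0)}=0$, the contrast $c_k$ becomes $b-\bar b\mathbf 1$, and $k/N=x+\bar b$.

Let $0\preceq M\preceq I$ and $M\mathbf 1=0$. Let $h$ be the diagonal of $M$, and $\tilde h=h-N^{-1}(\operatorname{tr}M)\mathbf 1$. We have $b_i^2=x(1-x)+(1-2x)b_i$ and $M^\circ\mathbf 1=-h$. Therefore, at $x=U_{(k)}$,
$$c_k^TMc_k-\theta_k(1-\theta_k)\operatorname{tr}M=b^TM^\circ b+(1-2x)\tilde h^Tb+\bar b^2\operatorname{tr}M,\tag{A.1}$$
$$c_k^TM^\circ c_k=b^TM^\circ b+\mathcal R_M,\qquad\mathcal R_M=2\bar b\,h^Tb-\bar b^2\operatorname{tr}M.\tag{A.2}$$

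For $\ell\ge1$, call $(H,w)$ an *$\ell$-pair* if $H$ is a symmetric matrix with zero diagonal, $w$ is a vector, and
$$\|H\|\le1,\qquad\|H\|_{HS}^2\le\ell,\qquad\max_i|w_i|\le1,\qquad|w|^2\le\ell .$$
If $\operatorname{tr}M\le\ell$, then $(M^\circ,h)$ and $(M^\circ,\tilde h)$ are $\ell$-pairs.

**Lemma A.1.** *Let $(H,w)$ be an $\ell$-pair, and let $Y(x)$ be $b^THb$, $w^Tb$ or $(1-2x)w^Tb$. For $p\ge4$ and every interval $J\subset[0,1]$ of length $\delta$,*
$$E\sup_{x,y\in J}|Y(x)-Y(y)|^p\le c_p\{(\delta\ell)^{p/2}+\delta\ell\}.$$

*Proof.* First fix $x,y\in J$, and put $e=b(y)-b(x)$, $f=b(y)+b(x)$. The $e_i$ are independent and centered, with $E|e_i|^p\le Ee_i^2\le\delta$. Rosenthal's inequality (Petrov, 1995) gives, for a fixed vector $v$,
$$E|e^Tv|^p\le c_p\Big\{(\delta|v|^2)^{p/2}+\delta\sum_i|v_i|^p\Big\}.\tag{A.3}$$
This bounds the increment of $w^Tb$.

The increment of $b^THb$ is $e^THf$. It equals four times the average, over all subsets $I$ of $\{1,\dots,N\}$, of $\sum_{i\in I}e_iv_i$, where $v_i=\sum_{l\notin I}H_{il}f_l$. For fixed $I$, the $v_i$ are independent of $(e_i)_{i\in I}$. They satisfy $\|v_i\|_p\le c_p\rho_i$, where $\rho_i\le1$ is the norm of the $i$th row of $H$. Hence $E|v|^p\le c_p\ell^{p/2}$ and $\sum_iE|v_i|^p\le c_p\ell$. Now (A.3) and convexity give the required bound for one increment. Since $Y(0)=0$, we also get $\|Y(x)\|_p\le c_p\sqrt\ell$.

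To pass to the supremum, we may assume $J\subset[0,1/2]$, by splitting $J$ and using the symmetry $U_i\mapsto1-U_i$. The processes $b_i(x)/(1-x)$ are independent martingales. So $w^Tb/(1-x)$ and $b^THb/(1-x)^2$ are martingales, and Doob's inequality applies to their increments over $J$. The deterministic factors are bounded and Lipschitz on $[0,1/2]$. They contribute at most $c_p\delta\sqrt\ell\le c_p\sqrt{\delta\ell}$ to the $L^p$ norm. ∎

**Lemma A.2.** *Let $Y_m(x)$ be $b^TP_m^\circ b$, $h(m)^Tb$ or $(1-2x)\tilde h(m)^Tb$. Let $\omega(\delta)$ be the supremum of $|Y_m(x)-Y_{m'}(y)|$ over $m,m'\le\ell$, $|m-m'|\le\delta\ell$ and $|x-y|\le\delta$. For $p\ge4$ and $1/\ell\le\delta\le1$,*
$$E\max_{m\le\ell}\sup_x|Y_m(x)|^p\le c_p\ell^{p/2},\qquad E\,\omega^p(\delta)\le c_p\delta^{p/2-2}\ell^{p/2}.$$

*Proof.* For $m<m'$, the matrix $P_{m'}-P_m$ is a projection of rank at most $m'-m$. By Lemma A.1, $\|\sup_x|Y_{m'}-Y_m|\|_p\le c_p(m'-m)^{1/2}$. Decomposing into dyadic intervals gives
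$$\Big\|\max_{m\le m'\le m+t}\sup_x|Y_{m'}-Y_m|\Big\|_p\le c_p\sum_{2^j\le t}(t/2^j)^{1/p}2^{j/2}\le c_p\sqrt t .$$
This proves the first bound. Together with Lemma A.1, it shows that the oscillation on a cell of size $\delta\ell\times\delta$ has $p$th moment at most $c_p(\delta\ell)^{p/2}$. There are $O(\delta^{-2})$ cells. ∎

Taking $w=\mathbf 1$ in Lemma A.1, and then using Hölder's inequality, we obtain
$$\|\sup_x|\bar b|\|_p\le c_pN^{-1/2},\qquad\|\sup_x|\mathcal R_M|\|_p\le c_p,\qquad\|\max_{m<N}\sup_x|\mathcal R_{P_m}|\|_p\le c_p.\tag{A.4}$$

The next lemma is Lindeberg's method for multilinear forms, as in Rotar (1979).

**Lemma A.3.** *Let $(H_j,w_j)$, $j\le J$, be $\ell$-pairs, and*
$$W=\ell^{-1/2}\sum_{j\le J}t_j\{b(x_j)^TH_jb(x_j)+w_j^Tb(x_j)\}.$$
*Let $W'$ be obtained by replacing the $b_i$ with independent Brownian bridges. Then*
$$|E\varphi(W)-E\varphi(W')|\le c\,\ell^{-1/2}\sup|\varphi'''|,$$
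*where $c$ depends only on $J$ and a bound for the $|t_j|$. Moreover, $Ee^{itW'}=\exp(-t^2\operatorname{var}(W)/2)+O(\ell^{-1/2})$ for each fixed $t$.*

*Proof.* Replace the vectors $y_i=(b_i(x_j))_{j\le J}$ one at a time. At step $i$ the variable has the form $W_i+\ell^{-1/2}y_i^TD_i$, with $(W_i,D_i)$ independent of $y_i$. The rows of the $H_j$ have norm at most 1, and so do the entries of the $w_j$. Hence $\sum_iE|D_i|^3\le c\ell$. The first two moments of $y_i$ match those of its replacement, so Taylor's formula gives the first claim.

After diagonalization, $W'=\sum_n\{\mu_n(g_n^2-1)+\nu_ng_n\}$ with independent standard normal $g_n$. Here $\max|\mu_n|\le c\ell^{-1/2}$ and $\sum(2\mu_n^2+\nu_n^2)=\operatorname{var}(W)\le c$. The logarithm of the characteristic function of the $n$th term is $-t^2(2\mu_n^2+\nu_n^2)/2+O(|\mu_n|(\mu_n^2+\nu_n^2))$. Summing over $n$ gives the second claim. ∎

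**Proof of Theorem 2.1.** If the theorem fails, there is a sequence of lists with $d\to\infty$ along which the bounded Lipschitz distance between the laws of $\hat Z_N$ and $\Gamma_N$ stays above a positive constant.

Since $\|P_t-P_s\|_{HS}^2\le|t-s|$, the functions $a_N$ and $b_N$ are bounded and equicontinuous, and
$$\operatorname{var}\{\Gamma_N(u,x)-\Gamma_N(v,y)\}\le c(|u-v|+|x-y|).$$
So along a subsequence $a_N$ and $b_N$ converge uniformly, and $\Gamma_N$ converges weakly to a continuous Gaussian process $\Gamma_\infty$.

With $m=\lfloor du\rfloor$, let
$$Z_N^*(u,x)=d^{-1/2}\{b^TP_m^\circ b+(1-2x)\tilde h(m)^Tb\}.$$
Since $Eb_i(x)b_i(y)=R(x,y)$, the covariance of $Z_N^*$ differs from that of $\Gamma_N$ by $o(1)$. Lemma A.3 gives convergence of the finite-dimensional distributions. Lemma A.2 with $p=6$ gives asymptotic equicontinuity. Thus $Z_N^*\to\Gamma_\infty$.

By (A.1) and (A.4), uniformly in $u$ and $x$,
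$$\hat Z_N(u,x)=Z_N^*(u,U_{(\lfloor Nx\rfloor)})+O_P(d^{-1/2}),\qquad U_{(\lfloor Nx\rfloor)}=x+o_P(1).$$
Hence $\hat Z_N\to\Gamma_\infty$ as well. Weak convergence to a separable limit implies convergence in the bounded Lipschitz distance (van der Vaart and Wellner, 1996, Section 1.12). This is a contradiction. ∎

## Appendix B. Proofs of the results of Section 3

**Proof of Corollary 3.1.** For $s,t\le d$ we have $0\le h_i(t)\le h_i(d)$ and $|\operatorname{tr}(P_sP_t)-s\wedge t\wedge r|\le1$. Therefore
$$|a_N(u,v)-u\wedge v|\le(d-V_d+1)/d,\qquad|b_N(u,v)|\le(d-V_d)/d .$$
Sufficiency follows from Theorem 2.1.

Conversely, $\Gamma_N(1,1/2)$ has conditional variance $V_d/(8d)$. Hence $E\exp\{i\hat Z_N(1,1/2)\}=E\exp\{-V_d/(16d)\}+o(1)$. Since $V_d\le d$, the limit can equal $e^{-1/16}$ only if $V_d/d\to1$ in probability. ∎

**Proof of Theorem 3.1: sufficiency.** Fix $\varepsilon$ and let $n=\lceil(1-\varepsilon)d\rceil$. The function $t(1-t)$ is 1-Lipschitz on $[0,1]$, so $V_d\ge V_n-(d-n)$. As $\varepsilon$ is arbitrary, it is enough to prove that $V_n=n-o_P(n)$.

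*Step 1: truncation.* Put
$$\xi_i=(\xi_{i,1},\dots,\xi_{i,n})^T,\qquad T_i=\lambda_n^{-1/2}\sum_{j>n}\langle Z_i,v_j\rangle v_j,\qquad\kappa=\frac{n+\tau_n/\lambda_n}N .$$
Since $\tau_n\le\tau_d+d\lambda_n$, condition (3.1) gives $\kappa^{q/2}=o(n/N)$. Choose $\delta\to0$ so slowly that $(\kappa/\delta)^{q/2}=o(n/N)$.

Call $i$ *bad* if $|\xi_i|^2+\|T_i\|^2>\delta N$, and let $I_i$ be the indicator of this event. Minkowski's and Markov's inequalities, followed by Hölder's inequality, give
$$EI_1\le K(\kappa/\delta)^{q/2}=o(n/N),\qquad E|\xi_1|^2I_1\le K^{2/q}n(EI_1)^{1-2/q}=o(n).$$

Let $\Xi:\mathbb R^n\to\mathbb R^N$ and $T:L^2\to\mathbb R^N$ have rows $N^{-1/2}(1-I_i)\xi_i$ and $N^{-1/2}(1-I_i)T_i$. All these rows have squared norm at most $\delta$. The vectors $\xi_1$ and $T_1$ are uncorrelated, and their covariance operators have norm at most 1. Hence the squared Hilbert–Schmidt norms of $E(\xi_1\otimes\xi_1I_1)$ and $E(\xi_1\otimes T_1I_1)$ are at most $E|\xi_1|^2I_1$. Splitting into variance and squared bias, we find
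$$E\|\Xi^*\Xi-I\|_{HS}^2+E\|\Xi^*T\|_{HS}^2\le2\delta n+2E|\xi_1|^2I_1=o(n).$$

Let $\Pi$ project onto the left singular vectors of $\Xi$ whose squared singular values are at least $1/2$. Then $\Pi\preceq2\Xi\Xi^*$. With $e_i$ the standard basis of $\mathbb R^N$, it follows that
$$\operatorname{rank}\Pi=n-o_P(n),\qquad|\Pi e_i|^2\le2\delta,\qquad\|T^*\Pi\|_{HS}^2=o_P(n).\tag{B.1}$$

*Step 2: a large subspace of the range of $P_n$.* Define $A:L^2\to\mathbb R^N$ and $\Lambda:L^2\to\mathbb R^n$ by
$$(Aw)_i=(N\lambda_n)^{-1/2}\langle Z_i-\bar Z,w\rangle,\qquad(\Lambda w)_j=(\lambda_j/\lambda_n)^{1/2}\langle w,v_j\rangle .$$
Let $A_0=\Pi\Xi\Lambda+T$. The operators $A$ and $A_0$ differ through the centering, the bad rows and the insertion of $\Pi$. So $A-A_0$ has rank $o_P(n)$.

On the span of $v_1,\dots,v_n$ we have $A_0=\Pi\Xi\Lambda$, and $\Lambda\Lambda^*\succeq I$. Hence $A_0$ has at least $n-o_P(n)$ squared singular values that are $\ge1/2$, and so does $A$. The squared singular values of $A$ are the $\hat\lambda_j/\lambda_n$. Therefore the space
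$$\mathcal L=A\big(\operatorname{span}\{\hat v_j:j\le n,\ \hat\lambda_j\ge\lambda_n/2\}\cap\ker(A-A_0)\big)$$
lies in the range of $P_n$ and has dimension $n-o_P(n)$.

*Step 3: the leverages.* Every unit vector $y\in\mathcal L$ equals $A_0w$ for some $w$ with $\|w\|^2\le2$. Since $(I-\Pi)y=(I-\Pi)Tw$,
$$|y_i|\le|\Pi e_i|+\sqrt2\,\|T^*(I-\Pi)e_i\|\le2\sqrt{2\delta}+\sqrt2\,\|T^*\Pi e_i\| .$$
So the projection $P_{\mathcal L}$ onto $\mathcal L$ has $i$th diagonal entry at most $16\delta+4\|T^*\Pi e_i\|^2$. Also $P_n-P_{\mathcal L}$ is a projection of rank $o_P(n)$. By (B.1), $h_i(n)\le16\delta+t_i$, where $t_i\ge0$ and $\sum t_i=o_P(n)$. As $h_i(n)\le1$,
$$\sum_ih_i^2(n)\le16\delta n+\sum_it_i=o_P(n).$$
Step 2 also shows that $r\ge n-o_P(n)$. Thus $V_n=n-o_P(n)$. ∎

**Proof of Theorem 3.1: necessity.** With $t=d\wedge r$, the Cauchy–Schwarz inequality gives $V_d\le t-t^2/N$. So Corollary 3.1 forces $d/N\to0$.

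Suppose now that $d/N\to0$ and that, along a subsequence,
$$\tau_d\ge c_0\lambda_nd^{2/q}N^{1-2/q},\qquad n=\lceil(1-\varepsilon)d\rceil,$$
for some $\varepsilon,c_0>0$. Fix a small $\delta\in(0,\varepsilon/4)$. Put $p=\delta d/N$ and $\kappa=\{(K-1)/p\}^{2/q}$, so that $\kappa\to\infty$ and $p\kappa\to0$. Let
$$Z_i=\sigma_i\sum_j\lambda_j^{1/2}\epsilon_{i,j}v_j .$$
Here the $\epsilon_{i,j}$ are independent random signs. Independently of them, $\sigma_i^2=\kappa$ with probability $p$, and $\sigma_i^2=(1-p\kappa)/(1-p)\le1$ otherwise. This law belongs to $\mathcal P$, and
$$\kappa\tau_d\ge c_0\{(K-1)/\delta\}^{2/q}N\lambda_n.\tag{B.2}$$
The set $O=\{i:\sigma_i^2=\kappa\}$ has size $(1+o_P(1))\delta d$.

Let $A:L^2\to\mathbb R^N$ have rows $Z_i$, and let $J=I-N^{-1}\mathbf 1\mathbf 1^T$. Let $s$ be the $(d+1)$th singular value of $JA$. Deleting the first $n$ coordinates and the rows in $O$ is a perturbation of $A$ of rank at most $d$, with probability tending to 1. In that case $s$ is at most the norm of $(\lambda_j^{1/2}\epsilon_{i,j})_{i\le N,\,j>n}$. By comparison with Gaussian entries and Chevet's inequality (Ledoux and Talagrand, 1991, Sections 3.3 and 4.2), this norm has mean at most $\sqrt{\pi/2}\,(\sqrt{N\lambda_n}+\sqrt{\tau_n})$. Therefore, with probability at least $0.9-o(1)$,
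$$s^2\le c(N\lambda_n+\tau_d),\tag{B.3}$$
where $c$ is an absolute constant.

For $i\in O$, consider the unit vector $w_i=\tau_d^{-1/2}\sum_{j>d}\lambda_j^{1/2}\epsilon_{i,j}v_j$. We have $Aw_i=\sqrt{\kappa\tau_d}\,e_i+z_i$, where $E(|z_i|^2\mid Z_i)\le N\lambda_n$. With probability at least $0.9$, at most $\delta d/10$ indices in $O$ have $|z_i|^2>100N\lambda_n$. For the other indices in $O$, the bound $|(I-P_d)JAw_i|\le s$ yields
$$\{1-N^{-1}-h_i(d)\}^{1/2}=|(I-P_d)Je_i|\le\frac{s+10\sqrt{N\lambda_n}}{\sqrt{\kappa\tau_d}}\le\frac12 .$$
The last inequality holds for small $\delta$ and large $N$, by (B.2), (B.3) and $\kappa\to\infty$. These indices thus have $h_i(d)\ge1/2$. So $\sum h_i^2(d)\ge\delta d/5$ with probability at least $0.8-o(1)$, and $V_d/d$ does not tend to 1. ∎

**Proof of Theorem 3.2.** For the first claim, it suffices to consider deterministic lists with $V_d\to\infty$. The pair $(P_d^\circ,0)$ is a $V_d$-pair, and the process $V_d^{-1/2}b^TP_d^\circ b$ has covariance $2R^2(x,y)$. It converges to $\Gamma(1,\cdot)$ by Lemmas A.1 and A.3. The claim follows from (A.2), (A.4) and $\sup_x|U_{(\lfloor Nx\rfloor)}-x|=o_P(1)$.

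For the second claim, fix $m$. The set $I=\{i:h_i(d)>1/2\}$ has at most $2d=o(N)$ elements. Since $E\|Z_1\|^2<\infty$ and $\hat\lambda_m\to\lambda_m>0$ in probability,
$$\sum_{i\in I}h_i(m)\le\frac1{N\hat\lambda_m}\sum_{i\in I}\|X_i-\bar X\|^2=o_P(1).$$
Hence $V_d\ge\frac12\sum_{i\notin I}h_i(m)=m/2-o_P(1)$. As $m$ is arbitrary, $V_d\to\infty$ in probability. ∎

## Appendix C. Proofs of the results of Section 4

We begin with a law of the iterated logarithm in the number of projections that is uniform over data sets.

**Lemma C.1.** *For every $\varepsilon>0$ there is $c=c(\varepsilon,\theta_0)$ such that, for every list of curves in uniformly random order,*
$$EM_s^4\le c\quad(s\ge0),\qquad P\{M_s>(1+\varepsilon)\sqrt{2\log s}\}\le cs^{-1-\varepsilon/2}\quad(s\ge2).$$

*Proof.* The first bound follows from (A.2), (A.4) and Lemma A.2. For the second we may assume that $s$ is large. Let $\ell=2^{s+1}$, $\delta=s^{-\varepsilon/4}$ and $Y_m=b^TP_m^\circ b$. Take $p$ large, depending on $\varepsilon$. By Lemma A.2, (A.4) and $N>2^s$, outside an event of probability $O(s^{-1-\varepsilon/2})$ we have
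$$\sup_x|\bar b|\le\delta,\qquad\omega(2\delta)\le\sqrt\ell,\qquad\max_m\sup_x|\mathcal R_{P_m}|\le\sqrt\ell .$$

Cover $[2^s,\ell)\times[\theta_0,1-\theta_0]$ by a grid of $O(\delta^{-2})$ points $(m,x)$ with mesh $\delta\ell\times\delta$, whose first coordinates are integers and start at $2^s$. Put
$$T(m,x)=\frac{Y_m(x)}{x(1-x)\sqrt{2m}} .$$
Use (A.2), round $m$ down to the grid, and note that $|U_{(k)}-\theta_k|\le\delta$. Outside the exceptional event this gives
$$M_s\le(1+c\delta)\max_{\rm grid}T(m,x)_++c.\tag{C.1}$$

For a standard normal vector $g$ and a symmetric matrix $H$ with zero diagonal,
$$P\{g^THg>2\|H\|_{HS}\sqrt t+2\|H\|t\}\le e^{-t}$$
(Boucheron, Lugosi and Massart, 2013, Example 2.12). Take $t=(1+\varepsilon)\log s$, which is at most $\sqrt{m/2}$ for large $s$. Apply Lemma A.3 to a smooth function that rises from 0 to 1 on $[\sqrt{2t}+1,\sqrt{2t}+2]$. We obtain
$$P\{T(m,x)>\sqrt{2t}+2\}\le s^{-1-\varepsilon}+c2^{-s/2}.$$
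The sum over the grid is $O(s^{-1-\varepsilon/2})$. The claim now follows from (C.1), because $\sqrt{1+\varepsilon}<1+\varepsilon$. ∎

**Proof of Theorem 4.1.** Under exchangeability $P\{p_s\le\alpha_s\}\le\alpha_s$, and $\sum\alpha_s\le\alpha$. This gives the level.

If a number $t_s$ satisfies $P\{M_s>t_s\}\le\alpha_s$ under random ordering, then an observed value $M_s>t_s$ leads to rejection. We have $\alpha_s\asymp1/(s\log^2s)$. By Lemma C.1, we can take $t_s=(1+\varepsilon/2)\sqrt{2\log s}$ for large $s$, and a constant for the remaining $s$. Finally, $m\ge2^s$ and $s\ge1$ imply $\sqrt{\log s}\le\sqrt{\log\log(m+16)}+1$. ∎

We turn to the power. For use in Appendix D, we let $k^*$ be real and replace $I\{i\le k^*\}$ in (4.1) by
$$t_i=\min\{1,(k^*-i+1)_+\}.$$
Let $c_*=(t_i-\theta)_{i\le N}$, so that $|c_*|^2\sim N\theta(1-\theta)$. Put $a=c_*/|c_*|$ and $\nu=N^{-1/2}|c_*|\Delta$. Define
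$$(Aw)_i=N^{-1/2}\langle Z_i-\bar Z,w\rangle,\qquad A'w=Aw+\langle\nu,w\rangle a,$$
$$S=A^*A,\qquad G=AA^*,\qquad G'=A'A'^*.$$
Thus $S$ is the empirical covariance of the errors, and $G'$ is the Gram matrix of the centered observations. Its spectral projections are the $P_m$. From now on $\mathcal G$ is generated by the unordered errors.

For a fixed integer $L\ge1$, let $z_1,\dots,z_L$ be the roots of $z^L=-\rho^L$. We use the increasing filter
$$f(t)=\frac{t^L}{t^L+\rho^L}=\frac1L\sum_{l=1}^L\frac t{t-z_l},\qquad t\ge0 .$$
Note that $|t-z_l|\ge\sin\{\pi/(2L)\}(t+\rho)$ and $f(t)\le\min(1,t/\rho)$. Inner products are extended bilinearly to complex vectors. We write $D=D(\rho)$.

**Lemma C.2.** *Suppose $\operatorname{cov}(Z_1)\preceq2C$. Then $\operatorname{tr}f(S)=O_P(D)$. For every $\eta>0$ there is $c$ such that, with $\Psi(t)=(2+\eta)\psi(t)+c\sqrt t$, on the event that the scan test accepts,*
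$$Na^T\{f(G')-f(G)\}a\le\Psi(\operatorname{tr}f(S)+2L)+O_P(\sqrt{D+1}).\tag{C.2}$$

*Proof.* The function $t/(t+\rho)$ is concave and $ES\preceq2C$. Jensen's inequality in the eigenbasis of $C$ gives $E\operatorname{tr}S(S+\rho)^{-1}\le2D$. The first claim follows, since $f(t)\le2t/(t+\rho)$.

Write $\mathcal Q(M)=Na^TM^\circ a$ and $k=\lfloor k^*\rfloor$. The vector $c_*$ is a convex combination of $c_k$ and $c_{k+1}$, and $|c_{k+1}-c_k|\le1$. So if $\|M^\circ\|\le1$, then $c_*^TM^\circ c_*$ differs by at most 1 from the same combination of $c_k^TM^\circ c_k$ and $c_{k+1}^TM^\circ c_{k+1}$. By Theorem 4.1, for large $N$ acceptance implies $\mathcal Q(P_m)\le\Psi(m)$ for all $1\le m<N$.

We have $f(G')=\sum_m\omega_mP_m$ with $\omega_m=f(\hat\lambda_m)-f(\hat\lambda_{m+1})\ge0$. These weights satisfy $\sum\omega_m\le1$ and $\sum m\omega_m=\operatorname{tr}f(G')$. The function $\psi$ is a geometric mean of concave functions, so $\Psi$ is concave, and $\Psi(0)=0$. Hence acceptance implies
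$$\mathcal Q(f(G'))\le\Psi(\operatorname{tr}f(G')).$$

Next, $G'-G$ has rank at most 2. So $f(G')-f(G)$ has rank at most $2L$, and its norm is at most 1. Its trace norm is therefore at most $2L$. Since $\max_iNa_i^2=O(1)$,
$$Na^T\{f(G')-f(G)\}a=\mathcal Q(f(G'))-\mathcal Q(f(G))+O(1),\qquad\operatorname{tr}f(G')\le\operatorname{tr}f(S)+2L .$$
Finally, apply (A.2), (A.4) and Lemma A.1 to $M=f(G)$, conditionally on $\mathcal G$. This gives $\mathcal Q(f(G))=O_P(\sqrt{D+1})$. ∎

The left side of (C.2) can be computed exactly. Let $y=A^*a$ and, for $z\notin[0,\infty)$,
$$\gamma(z)=\langle y,(S-z)^{-1}y\rangle=a^TG(G-z)^{-1}a,\qquad\gamma'(z)=a^TG'(G'-z)^{-1}a,$$
$$\chi(z)=\langle\nu,(S-z)^{-1}y\rangle,\qquad\sigma(z)=\langle\nu,(S-z)^{-1}\nu\rangle .$$
Then
$$a^T\{f(G')-f(G)\}a=\frac1L\sum_{l=1}^L\{\gamma'(z_l)-\gamma(z_l)\}.\tag{C.3}$$

The operator $W=A^*(I-aa^T)A\succeq0$ satisfies $S=W+y\otimes y$ and $A'^*A'=W+(y+\nu)\otimes(y+\nu)$. By the Sherman–Morrison formula,
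$$\frac1{1-\gamma'}=1+\langle y+\nu,(W-z)^{-1}(y+\nu)\rangle,$$
$$(W-z)^{-1}=(S-z)^{-1}+\frac{(S-z)^{-1}y\otimes(S-z)^{-1}y}{1-\gamma}.$$
Combining the two identities yields
$$\frac1{1-\gamma'}-\frac1{1-\gamma}=\sigma+\frac{2\chi+\chi^2}{1-\gamma}.\tag{C.4}$$

A uniformly permuted unit vector orthogonal to $\mathbf 1$ has second moment matrix $(I-N^{-1}\mathbf 1\mathbf 1^T)/(N-1)$. Consequently
$$E\{\gamma(-\rho)\mid\mathcal G\}=\frac{\operatorname{tr}S(S+\rho)^{-1}}{N-1},\qquad E\{|\chi(z)|^2\mid\mathcal G\}=\frac{|A(S-z)^{-1}\nu|^2}{N-1}.$$
At $z=z_l$ it follows that
$$\gamma=O_P(D/N),\qquad\chi=O_P\big(\{\sigma(-\rho)/N\}^{1/2}\big).\tag{C.5}$$
Put $\sigma_0=\langle\nu,(C+\rho)^{-1}\nu\rangle$, so that $N\sigma_0\sim\mathcal S(\rho)$.

**Proof of Theorem 4.2.** We use only $\operatorname{cov}(Z_1)\preceq2C$. Take $L=1$, so $z_1=-\rho$. For $w=(C+\rho)^{-1}\nu$, the Cauchy–Schwarz inequality gives
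$$\sigma\ge\frac{\sigma_0^2}{\langle w,(S+\rho)w\rangle},$$
and the denominator has mean at most $2\sigma_0$. Hence $N\sigma/\psi(D+1)\to\infty$ in probability.

By (C.5), $\gamma=o_P(1)$ and $\chi=o_P(\sigma)$. So, with probability tending to 1, $\gamma\le1/2$ and the right side of (C.4) is at least $\sigma/2$. In that case $\gamma'-\gamma\ge\min(\sigma,1)/10$.

Since $\psi(D+1)=o(N)$, the left side of (C.2) divided by $\psi(D+1)$ tends to infinity in probability. The right side is $O_P(\psi(D+1))$. Thus the probability of acceptance tends to 0. ∎

The exact constant requires one more lemma. Its first step is a one-sided bound for empirical covariances, in the spirit of Koltchinskii and Mendelson (2015).

**Lemma C.3.** *Suppose Assumption 4.1 holds and $D=o(N)$. For $z=z_l$ and any deterministic sequence $\nu$,*
$$\sigma(-\rho)=O_P(\sigma_0),\qquad\sigma(z)=\langle\nu,(C-z)^{-1}\nu\rangle+o_P(\sigma_0).$$

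*Proof.* Let $C_\rho=C+\rho$, $Y_i=C_\rho^{-1/2}Z_i$ and $\mathcal E=C_\rho^{-1/2}(S-C)C_\rho^{-1/2}$. For large $N$ we have $E\|Y_1\|^2\le2D$, and so $\|\bar Y\|=o_P(1)$.

The function $\varphi(t)=\min(t^2,K)$ is $2\sqrt K$-Lipschitz. Symmetrization and the contraction principle (Ledoux and Talagrand, 1991, Theorem 4.12) give
$$E\sup_{\|w\|\le1}\Big\{E\varphi(\langle Y_1,w\rangle)-\frac1N\sum_i\varphi(\langle Y_i,w\rangle)\Big\}\le4\sqrt K\,\sqrt{2D/N}\to0 .$$
By Assumption 4.1, $E\varphi(\langle Y_1,w\rangle)$ is uniformly close to $\langle CC_\rho^{-1}w,w\rangle$ when $K$ and $N$ are large. Therefore $\mathcal E\succeq-e_NI$ for some $0\le e_N=o_P(1)$. We work on the event $e_N\le1/2$. There $S+\rho\succeq C_\rho/2$, which proves the first claim.

For any deterministic bounded sequence $w$, the weak law of large numbers for uniformly integrable arrays gives $\langle\bar w,\mathcal Ew\rangle=o_P(1)$. Normalize $\nu$ so that $\sigma_0=1$. By the resolvent identity,
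$$\langle\nu,(C-z)^{-1}\nu\rangle-\sigma(z)=\langle u,\mathcal Ew\rangle,\qquad u=C_\rho^{1/2}(S-z)^{-1}\nu,\quad w=C_\rho^{1/2}(C-z)^{-1}\nu .$$
Here $w$ is deterministic and bounded. Moreover,
$$\langle\bar u,(I+\mathcal E)u\rangle=\langle\nu,(S+\rho)|S-z|^{-2}\nu\rangle\le c\,\sigma(-\rho)\le2c,$$
so $u$ is bounded too. Apply the Cauchy–Schwarz inequality to the nonnegative operator $\mathcal E_+=\mathcal E+e_NI\preceq I+\mathcal E$. This gives
$$|\langle u,\mathcal Ew\rangle|\le\langle\bar u,\mathcal E_+u\rangle^{1/2}\langle\bar w,\mathcal E_+w\rangle^{1/2}+e_N\|u\|\|w\|=o_P(1).\qquad∎$$

**Proof of Theorem 4.3.** Fix a small $\eta>0$. By Assumption 4.2 there is $\kappa\in(0,1)$ such that $\lambda_{\lceil(1+\eta)d\rceil}\le\kappa^2\lambda_d$ for large $d$. Let $\rho=\kappa\lambda_d$. Then $D\le d+\tau_d/\rho=O(d)$ and $\mathcal S(\rho)\ge\mathcal S_d/2$.

Along subsequences on which $\mathcal S(\rho)/\psi(d)\to\infty$, the proof of Theorem 4.2 applies. We may therefore assume that $N\sigma_0\asymp\psi(d)$. In particular, $\sigma_0\to0$ and $N\sigma_0\to\infty$.

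For $j\le d$ we have $f(\lambda_j)\ge1/(1+\kappa^L)$. For $j\ge(1+\eta)d$ we have $f(\lambda_j)\le\kappa^{L-1}\lambda_j/\rho$. Since $\tau_d=O(d\lambda_d)$, we can fix $L$ so large that, for large $d$,
$$f(\lambda_j)\ge1-\eta\quad(j\le d),\qquad\operatorname{tr}f(C)\le(1+2\eta)d.\tag{C.6}$$

*The left side of (C.2).* By (C.5) and Lemma C.3, at each $z_l$ we have $\gamma=o_P(1)$, $\chi=o_P(\sigma_0)$ and $\sigma=O_P(\sigma_0)$. Hence (C.4) and Lemma C.3 give
$$\gamma'(z_l)-\gamma(z_l)=\langle\nu,(C-z_l)^{-1}\nu\rangle+o_P(\sigma_0).$$
By (C.3) and (C.6),
$$Na^T\{f(G')-f(G)\}a=N\sum_j\frac{f(\lambda_j)}{\lambda_j}\langle\nu,v_j\rangle^2+o_P(\psi(d))\ge\{(1-\eta)(2+\varepsilon)-o_P(1)\}\psi(d).\tag{C.7}$$

*The right side of (C.2).* We have
$$f(S)-f(C)=\frac1L\sum_lz_l\{(S-z_l)^{-1}-(C-z_l)^{-1}\}.$$
Lemma C.3 with $\nu=v_j$ shows that $\langle v_j,\{f(S)-f(C)\}v_j\rangle=o_P(1)$ along any sequence $j=j_N$. These variables are bounded by 1, so they tend to 0 in mean, uniformly in $j$. Also $E\langle v_j,f(S)v_j\rangle\le2\lambda_j/\rho$. For every fixed integer $J$, therefore,
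$$E\{\operatorname{tr}f(S)-\operatorname{tr}f(C)\}_+\le o(d)+2\tau_{Jd}/\rho .$$
Assumption 4.2 gives $\tau_{2j}\le cj\lambda_{2j}\le c(\tau_j-\tau_{2j})$, that is, $\tau_{2j}\le\frac c{c+1}\tau_j$. So $\tau_{Jd}/(d\rho)$ is arbitrarily small for large $J$. By (C.6), $\operatorname{tr}f(S)\le(1+2\eta)d+o_P(d)$.

Since $\psi$ is concave and $\sqrt d=o(\psi(d))$, the right side of (C.2) is at most
$$\{(2+\eta)(1+2\eta)+o_P(1)\}\psi(d).$$
For small $\eta$ this is incompatible with (C.7). Hence the probability of acceptance tends to 0. ∎

**Proof of Theorem 4.4.** Take $\mu=-\theta\Delta$. Under $\mu=\Delta=0$, the variables $g_j=\lambda_j^{-1/2}\sum_ia_i\langle X_i,v_j\rangle$ are independent and standard normal.

Fix a large integer $J$. Consider the numbers $d_l=J^l$ that lie in $[D_N^{1/2},D_N]$. There are $n\asymp\log D_N$ of them. The block $d_{l-1}<j\le d_l$ contains $n_l=d_l(1-1/J)$ indices. Define $b_l>0$ by $n_lb_l^2=(2-\varepsilon)\psi(d_l)$.

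Choose $l$ uniformly at random, and let
$$\Delta=b_l\{N\theta(1-\theta)\}^{-1/2}\sum_{d_{l-1}<j\le d_l}\pm\lambda_j^{1/2}v_j$$
with independent random signs. Then $\mathcal S_{d_l}=(2-\varepsilon)\psi(d_l)$. The likelihood ratio of this mixture is $n^{-1}\sum_l\Lambda_l$, where
$$\Lambda_l=\prod_{d_{l-1}<j\le d_l}e^{-b_l^2/2}\cosh(b_lg_j).$$
The $\Lambda_l$ are independent and have mean 1 under the null hypothesis.

We have $\max_lb_l\to0$. For $1<p\le2$, Taylor's formula gives
$$\log E\Lambda_l^p=n_l\{p(p-1)b_l^4/4+O(b_l^6)\}\le(p-1)\{\zeta+o(1)\}\log n,\qquad\zeta=\frac{p(2-\varepsilon)^2}{4(1-1/J)} .$$
Choose $p$ close to 1 and $J$ large, so that $\zeta<1$. By the von Bahr–Esseen inequality (Petrov, 1995),
$$E\Big|n^{-1}\sum_l\Lambda_l-1\Big|^p\le c\,n^{1-p}\max_lE\Lambda_l^p\to0 .$$
So the mixture approaches the null distribution in total variation. The average power of a level $\alpha$ test is at most $\alpha+o(1)$, and the same holds for its smallest power. ∎

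## Appendix D. Proof of Theorem 5.1

The joint law of the $n$ blocks of errors differs from the product of its marginals by at most $n\beta(g)$ in total variation (Yu, 1994). The bound on the level follows from Theorem 4.1. In the power calculation we may likewise take the block sums to be independent.

The normalized block sums follow (4.1) with sample size $n$, shift $\sqrt B\Delta$ and a real change location, as allowed in Appendix C. A fractional location occurs when the change falls inside a block. The location divided by $n$ is $\theta+o(1)$, and $nB/N\to1$. Hence the noncentrality parameter of the block model is $(1+o(1))\mathcal S_d$.

It remains to verify Assumption 4.1. Let $\zeta_t=\langle Z_t,w\rangle/\langle Cw,w\rangle^{1/2}$. Davydov's covariance inequality gives $|E\zeta_0\zeta_t|\le cK\beta(|t|)^{1-2/q}$, which is summable. Therefore, uniformly in $w$,
$$\Big|E\Big(B^{-1/2}\sum_{t=1}^B\zeta_t\Big)^2-1\Big|\le cK\sum_{t\ne0}\min(1,|t|/B)\,\beta(|t|)^{1-2/q}\to0 .$$

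Choose $p\in(2,q)$ with $a\ge pq/\{2(q-p)\}$, which is possible because $a>q/(q-2)$. For centered variables with strong mixing coefficients $O(g^{-a})$, Theorem 4.1 of Shao and Yu (1996) then gives
$$E\Big|\sum_{t=1}^B\zeta_t\Big|^p\le cB^{p/2}\|\zeta_0\|_q^p,$$
where $c$ depends only on $p$, $q$ and the mixing bound. This yields the uniform integrability, and Theorem 4.3 completes the proof. ∎

## References

Aue, A., Rice, G. and Sönmez, O. (2018). Detecting and dating structural breaks in functional data without dimension reduction. *J. R. Stat. Soc. B* 80, 509–529.

Berkes, I., Gabrys, R., Horváth, L. and Kokoszka, P. (2009). Detecting changes in the mean of functional observations. *J. R. Stat. Soc. B* 71, 927–946.

Boucheron, S., Lugosi, G. and Massart, P. (2013). *Concentration Inequalities*. Oxford University Press.

Calhoun, G. (2011). Hypothesis testing in linear regression when $k/n$ is large. *J. Econometrics* 165, 163–174.

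Chen, H. and Zhang, N. (2015). Graph-based change-point detection. *Ann. Statist.* 43, 139–176.

Chen, S. X. and Qin, Y.-L. (2010). A two-sample test for high-dimensional data with applications to gene-set testing. *Ann. Statist.* 38, 808–835.

Fan, J. (1996). Test of significance based on wavelet thresholding and Neyman's truncation. *J. Amer. Statist. Assoc.* 91, 674–688.

Fremdt, S., Horváth, L., Kokoszka, P. and Steinebach, J. G. (2014). Functional data analysis with increasing number of projections. *J. Multivariate Anal.* 124, 313–332.

Hagrass, O., Sriperumbudur, B. K. and Li, B. (2024). Spectral regularized kernel two-sample tests. *Ann. Statist.* 52, 1076–1101.

Hilgert, N., Mas, A. and Verzelen, N. (2013). Minimax adaptive tests for the functional linear model. *Ann. Statist.* 41, 838–869.

Ingster, Yu. I. and Suslina, I. A. (2003). *Nonparametric Goodness-of-Fit Testing under Gaussian Models*. Springer.

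Jirak, M. (2016). Optimal eigen expansions and uniform bounds. *Probab. Theory Related Fields* 166, 753–799.

Kirch, C., Ranošová, H. and Wendler, M. (2026). Fully functional weighted testing for abrupt and gradual location changes in functional time series. arXiv:2601.16058.

Koltchinskii, V. and Mendelson, S. (2015). Bounding the smallest singular value of a random matrix without concentration. *Int. Math. Res. Not.* 2015, 12991–13008.

Lacroix, P., Michel, B., Picard, F. and Rivoirard, V. (2026). Non-asymptotic two-sample kernel testing with the spectrally truncated normalized MMD. arXiv:2604.07153.

Ledoux, M. and Talagrand, M. (1991). *Probability in Banach Spaces*. Springer.

Najman, F. A. and Svarc, M. (2026). Mixed Gaussian projections for two-sample testing of functional data. arXiv:2608.06542.

Petrov, V. V. (1995). *Limit Theorems of Probability Theory*. Oxford University Press.

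Rotar, V. I. (1979). Limit theorems for polylinear forms. *J. Multivariate Anal.* 9, 511–530.

Shao, Q.-M. and Yu, H. (1996). Weak convergence for weighted empirical processes of dependent sequences. *Ann. Probab.* 24, 2098–2127.

Spokoiny, V. G. (1996). Adaptive hypothesis testing using wavelets. *Ann. Statist.* 24, 2477–2498.

Torgovitski, L. (2015). Detecting changes in Hilbert space data based on "repeated" and change-aligned principal components. arXiv:1509.07409.

van der Vaart, A. W. and Wellner, J. A. (1996). *Weak Convergence and Empirical Processes*. Springer.

Yu, B. (1994). Rates of convergence for empirical processes of stationary mixing sequences. *Ann. Probab.* 22, 94–116.

Zhao, P. and Feng, L. (2026). Adaptive ridge-regularized Hotelling change-point tests for functional data. arXiv:2607.16976.
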